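# The limit tree of a growing network with an arbitrary attachment kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the growing network model, each new node links to an existing node chosen with probability proportional to a function $f$ of its in-degree. Oliveira and Spencer described the limit tree when $f(x)=(x+1)^p$ with $p>1$. We classify it for every positive $f$. Either all degrees are infinite, or exactly one is, or the tree is locally finite with a single ray. Each alternative has probability $0$ or $1$, and we give a necessary and sufficient condition on $f$ for each. In the second case we list the possible trees and locate the connectivity transitions. The third case cannot occur if $f$ is nondecreasing or grows at least like a positive power, and this growth condition is optimal. The proofs use the exponential embedding, a renormalization of the law of the explosion time, and log-concavity.

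## 1 Introduction

A network in which links attract further links may spread its growth over all its nodes, or it may hand most of it to a single winner. The Growing Network (GN) model of Krapivsky and Redner [KR] and of Drinea, Enachescu and Mitzenmacher [DEM] is a basic setting for this question. Nodes arrive one at a time, and each links to an older node chosen with probability proportional to $f(\text{in-degree})$. The function $f:\{0,1,\dots\}\to(0,\infty)$ is the *attachment kernel*. Linear kernels give the Barabási–Albert tree [BA]. We write $T_\infty$ for the limit tree and call a node of infinite degree a *hub*.

Oliveira and Spencer [OS] treated $f(x)=(x+1)^p$ with $p>1$. Let $k$ be the least integer with $p>1+1/k$. They proved that only finitely many nodes have $k$ or more descendants. They also proved that the possible values of $T_\infty$ are the trees $\mathrm{Glue}(T,v,k)$, obtained from a finite tree $T$ by attaching to a node $v$ infinitely many copies of every tree with at most $k$ nodes.

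Later work on general kernels uses the associated Crump–Mode–Jagers branching process. Iyer and Lodewijks [IL] showed that if this process explodes, then $T_\infty$ has either one hub or one ray. They gave sufficient conditions for each outcome and, under further assumptions, criteria for a subtree to occur infinitely often at the hub. They also showed that for more general branching processes both outcomes can have positive probability. Lodewijks [Lo] weakened the sufficient condition for a hub. Iyer [I2] obtained a hub when $\sum 1/f<\infty$ and $f(n)/(n+1)$ is nondecreasing up to a constant factor.

Galganov and Ilienko [GI1] gave a sufficient condition for non-explosion. They also constructed an explosive kernel with $\sum 1/f=\infty$, and asked whether such a kernel can be monotone or regularly varying. As noted in [GI1, GI2], no explicit necessary and sufficient condition for explosion was known.

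We give exact conditions both for explosion and for a hub. Put

$$\mu_n=\sum_{j\ge n}\frac1{f(j)},\qquad \theta(n,\lambda)=\sum_{j<n}\frac1{f(j)+\lambda},\qquad \phi(n,\lambda)=\prod_{j<n}\frac{f(j)}{f(j)+\lambda},$$

where indices start at $j=0$. The first condition is the following.

**(E)** There are positive integers $n_0=1,n_1,n_2,\dots$ and positive reals $\lambda_1,\lambda_2,\dots$ such that
$$\sum_{i\ge1}\theta(n_i,\lambda_i)<\infty\qquad\text{and}\qquad \inf_{m\ge1}\ \prod_{i=1}^m n_{i-1}\,\phi(n_i,\lambda_i)>0 .$$

For the second, let $X_0,X_1,\dots$ be independent exponential variables with rates $f(0),f(1),\dots$. When $\mu_0<\infty$, put

$$R_n=\sum_{j\ge n}X_j,\qquad F(t)=\mathbb P(R_0\le t),\qquad \sigma_n^2=\sum_{j\ge n}\frac1{f(j)^2},$$

and let $I_i=\{n\ge1:2^{-i-1}<\sigma_n\le 2^{-i}\}$ for $i\in\mathbb Z$.

**(H)** $\mu_0<\infty$ and
$$\sum_{i}\mathbb E\min\Big\{1,\sum_{n\in I_i}F(R_n)\Big\}<\infty .$$

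In continuous time, $F(R_n)$ is the conditional probability that the $n$-th child of a node acquires infinitely many children before that node does. We shall see that (H) holds exactly when a node is overtaken in this way by only finitely many of its children.

Finally, let $k_f$ be the least integer $k\ge1$ with $\sum_n\mu_n^k<\infty$, and let $k_f=\infty$ if there is none.

**Theorem 1.1.** *Let $f$ be any kernel. Then (H) implies (E), and the following hold.*

*(a) If (E) fails, then almost surely every node of $T_\infty$ has infinite degree.*

*(b) If (H) holds, then almost surely $T_\infty$ is isomorphic to $\mathrm{Glue}(T,v,k_f)$ for some finite rooted tree $T$ and some $v\in T$. Every such tree occurs with positive probability.*

*(c) If (E) holds and (H) fails, then almost surely $T_\infty$ is locally finite, has unbounded degrees, and has exactly one ray. No isomorphism type occurs with positive probability.*

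In particular, the probability of having a unique hub is $0$ or $1$ for every kernel. The connectivity transitions are governed by a simpler series, again with no assumption on $f$.

**Theorem 1.2.** *Let $f$ be any kernel and $k\ge1$. If $\sum_n\mu_n^k<\infty$, then almost surely only finitely many nodes of $T_\infty$ have $k$ or more descendants. Otherwise, almost surely infinitely many nodes have $k$ or more children.*

For $f(x)=(x+1)^p$ we have $\mu_n\asymp n^{1-p}$, and we recover the two theorems of [OS]. For a large class of kernels, both (E) and (H) reduce to $\sum 1/f<\infty$.

**Theorem 1.3.** *Suppose that $f$ is nondecreasing, or that $f(n)\ge n^{\varepsilon}$ for some $\varepsilon>0$ and all large $n$. Then case (a) occurs if $\mu_0=\infty$, and case (b) occurs if $\mu_0<\infty$.*

*On the other hand, for every sequence $\varepsilon_n\to0$ there are kernels in case (c) with $f(n)\ge n^{\varepsilon_n}$ for all $n\ge1$, both with $\mu_0<\infty$ and with $\mu_0=\infty$.*

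Kernels that are $O(n)$ do not explode, by comparison with a linear kernel. So Theorem 1.3 answers the question of [GI1] in the negative, for monotone and for regularly varying kernels. It also contains the hub criterion of [I2] quoted above. The corollary of [Lo] for kernels without fitness assumes a polynomial lower bound, an upper bound, a bound on oscillations and a further condition on $\mu_n$. Theorem 1.3 shows that the first of these suffices.

We use the exponential embedding, as in [OS]. That (E) implies explosion follows from a second moment argument for percolation on a tree, as in [Ly]. Similar constructions with summable time steps appear in [ADGO, AKMS, I1]. The new part is the converse: we extract the pairs $(n_i,\lambda_i)$, one at a time, from the recursive equation for the explosion time, whose general theory is in [Ko]. For the hub, we replace the sums over paths used in [OS, IL, Lo] by a stopping argument based on log-concavity. It shows that a very early explosion is most likely caused by the root itself.

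Sections 2 and 3 fix notation, and Section 4 sets up the embedding. Section 5 decides when the process explodes, and Section 6 decides when it has a hub. Theorems 1.1 and 1.2 are proved in Section 7 and Theorem 1.3 in Section 8. Section 9 concludes, and the Appendix proves three technical lemmas.

## 2 Preliminaries

### 2.1 Probabilistic ingredients

The letters $c,C$ denote positive constants that may depend on $f$ and may change from line to line. We use two standard facts about a finite or countable sum $W$ of independent exponential variables with $\mathbb EW<\infty$.

**Log-concavity.** The function $x\mapsto\log\mathbb P(W\le x)$ is concave on $(0,\infty)$. For finite sums this follows from the preservation of log-concavity under convolution and integration [Pr]. The general case is a pointwise limit.

**Poincaré inequality.** If $g$ is bounded and Lipschitz, then
$$\operatorname{Var}g(W)\le 4\operatorname{Var}(W)\,\mathbb E\big[g'(W)^2\big].\tag{2.1}$$
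For one exponential variable this is in [BL]. The Efron–Stein inequality extends it to sums.

We also need a simple form of Jeulin's lemma.

**Lemma 2.1.** *Let $Z_n\ge0$ be random variables and $z_n\ge0$ constants with $\mathbb P(Z_n\ge z_n)\ge c>0$ for all $n$. If $\sum Z_n<\infty$ almost surely, then $\sum z_n<\infty$.*

*Proof.* Choose $K$ such that $A=\{\sum Z_n\le K\}$ has probability at least $1-c/2$. Then $K\ge\sum_n z_n\mathbb P(A\cap\{Z_n\ge z_n\})\ge\frac c2\sum_n z_n$. ∎

### 2.2 Tree terminology

Trees are rooted, and the degree of a node is its number of children. A *ray* is an infinite path starting at the root.

Let $T$ be a finite tree, $v\in T$ and $k\in\mathbb N\cup\{\infty\}$. To form $\mathrm{Glue}(T,v,k)$, take countably infinitely many copies of each finite tree with at most $k$ nodes, and make the root of each copy a child of $v$.

Nodes are labelled by the set $\mathbb N^*$ of finite sequences of positive integers. The root is $\varnothing$, the $n$-th child of $a$ is $an$, and $|a|$ is the length of $a$.

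## 3 Definition of the GN process

The tree $T_0$ consists of the root. Given $T_m$, choose $a\in T_m$ with probability
$$\frac{f(d_{T_m}(a))}{\sum_{b\in T_m}f(d_{T_m}(b))},$$
where $d_{T_m}$ denotes degree. Form $T_{m+1}$ by giving $a$ its next child. The limit tree is $T_\infty=\bigcup_m T_m$.

## 4 Exponential embedding

### 4.1 The construction

Take independent exponential variables $X(a,j)$ of rate $f(j)$, for $a\in\mathbb N^*$ and $j\ge0$. We call $X(a,\cdot)$ the *clocks* of $a$. Define birth times by $B(\varnothing)=0$ and $B(an)=B(a)+\sum_{j<n}X(a,j)$. Put
$$R_n(a)=\sum_{j\ge n}X(a,j),\qquad \mathcal P(a)=R_0(a),$$
$$\mathcal W_a(t)=\{b:B(ab)-B(a)<t\},\qquad \mathcal S_a=\sup\{t:\mathcal W_a(t)\text{ is finite}\}.$$
For the root we write $X_j,R_n,\mathcal P,\mathcal W,\mathcal S$, and $B_n=\sum_{j<n}X_j$. Note that $\phi(n,\lambda)=\mathbb Ee^{-\lambda B_n}$. Almost surely, $\mathcal P$ is finite if $\mu_0<\infty$ and infinite otherwise.

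Before time $\mathcal S$, the process $\mathcal W$ is the Markov chain in which a node of degree $j$ gives birth at rate $f(j)$. Its jump chain is the GN process, and its jump times $\tau_m$ increase to $\mathcal S$. We therefore identify $T_\infty$ with $\mathcal W(\mathcal S)$.

The tree $\mathcal W(t)$ is finite exactly when the root has finitely many children and each has a finite subtree. Hence
$$\mathcal S=\min\Big\{\mathcal P,\ \inf_{n\ge1}(B_n+\mathcal S_n)\Big\}.\tag{4.1}$$
The $\mathcal S_n$ are independent copies of $\mathcal S$, independent of the root's clocks. If $\mathcal S<\mathcal P$, the infimum is attained, because only finitely many $B_n$ lie below any $t<\mathcal P$.

By (4.1), $\mathbb P(\mathcal S<\infty)$ is $0$ or $1$. In the second case we say that the process *explodes*. Put $G(t)=\mathbb P(\mathcal S<t)$. This function is continuous, since $\mathcal S-X_0$ is independent of $X_0$.

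### 4.2 The spine

When the process explodes, we call $\{a:B(a)+\mathcal S_a=\mathcal S\}$ the *spine*. The dichotomy in the next lemma is due to Iyer and Lodewijks [IL]. We include a short proof.

**Lemma 4.1.** *Suppose that the process explodes. Almost surely the following hold.*

1. *Nodes off the spine have finitely many descendants in $T_\infty$. A node $a$ is a hub if and only if it is on the spine and $\mathcal S_a=\mathcal P(a)$.*
2. *Either the spine is a finite path ending at the only hub, or it is a ray $v_0,v_1,\dots$ with $B(v_d)\to\mathcal S$ and there is no hub.*
3. *The degrees in $T_\infty$ are unbounded.*
4. *If $\mu_0<\infty$, then $\mathcal S=\inf_a(B(a)+\mathcal P(a))$.*

*Moreover, $G(t)>0$ for every $t>0$.*

*Proof.* We always have $\mathcal S\le B(a)+\mathcal S_a\le B(a)+\mathcal P(a)$, and item 1 follows. The spine is closed under taking parents. The variables $\mathcal P$ and $B_n+\mathcal S_n$, $n\ge1$, are almost surely distinct, because the $\mathcal S_n$ are independent and have no atoms. The same holds at every node. By (4.1), a spine node is therefore either a hub with no child on the spine, or a node of finite degree with exactly one child on the spine. If the spine is a ray, infinitely many nodes are born before $\lim B(v_d)$, so this limit is $\mathcal S$. This proves item 2.

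For fixed $L$, the sum of $\mathbb Ee^{-\lambda B(a)}$ over labels with all entries at most $L$ equals $\sum_{d\ge0}\big(\sum_{n=1}^L\phi(n,\lambda)\big)^d$. This is finite for large $\lambda$. So only finitely many such labels are born by time $\mathcal S$, which gives item 3.

Let $\mu_0<\infty$. Then $F(s)>0$ for all $s>0$, since $R_n\to0$ and $\mathbb P(B_n\le s/2)>0$. Given the history up to $\tau_m$, the $m+1$ existing nodes need independent further times to have infinitely many children. Each such time is stochastically at most $\mathcal P$. So the infimum in item 4 exceeds $\tau_m+s$ with probability at most $(1-F(s))^{m+1}$. Letting $m\to\infty$ proves item 4.

Finally, $G\ge F>0$ on $(0,\infty)$ if $\mu_0<\infty$. If $\mu_0=\infty$, the spine is a ray and $\mathcal S_{v_d}\to0$. Since there are countably many labels, $G(t)>0$ in this case too. ∎

### 4.3 Three estimates

The following lemmas are proved in the Appendix.

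**Lemma 4.2.** *Let $S$ be a tree with $\ell+1$ nodes. There are $c,C>0$ such that*
$$\mathbb P(B_\ell<t)\le\mathbb P(|\mathcal W(t)|>\ell)\le Ct^\ell\quad(t>0),\qquad \mathbb P(\mathcal W(t)\cong S)\ge ct^\ell\quad(0<t\le1).$$

For $s,\delta>0$, let $Q(s,\delta)$ be the supremum of $n\phi(n,\lambda)$ over all $n\ge1$ and $\lambda>0$ with $\theta(n,\lambda)\le s$ and $\phi(n,\lambda)\ge\delta$. The supremum of the empty set is $0$.

**Lemma 4.3.** *Assume $f(0)=1$, and let $n\ge1$ and $\lambda>0$.*

*(a) $\mathbb P\big(B_n\le\theta(n,\lambda)/e\big)\le\phi(n,\lambda)\le2\,\mathbb P\big(B_n\le2\theta(n,\lambda)\big)$.*

*(b) For $K\ge1$ we have $\theta(n,\lambda/K)\le K\theta(n,\lambda)$. If also $\theta(n,\lambda)\le1/(K+1)$, then $\lambda\ge K$ and $\phi(n,\lambda/K)\ge\frac K2\phi(n,\lambda)$.*

*(c) There is an absolute constant $C_0\ge1$ such that, if $s\le1/8$ and $\mathbb P(B_n\le s)\ge\delta>0$, then*
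$$\sum_{i=1}^n\mathbb P(B_i\le s)\le C_0\,Q(22s,\delta).$$

**Lemma 4.4.** *Let $V$ be a finite sum of independent exponential variables, with density $\rho$ and variance $s^2$. Then $\rho(x)^2\le4\,\mathbb P(V>x)/s^2$ for all $x$.*

## 5 When the process explodes

**Proposition 5.1.** *The process explodes if and only if (E) holds.*

Multiplying $f$ by a constant only rescales time and the $\lambda_i$. So in this section we assume $f(0)=1$. The main step is the following lemma.

**Lemma 5.2.** *Suppose that $\mu_0=\infty$ and the process explodes. There are constants $C_1,t_1>0$ such that, for every $t\in(0,t_1]$, there exist $t'\in(0,t)$, $n\ge1$ and $\lambda>0$ with*
$$\theta(n,\lambda)\le C_1(t-t'),\qquad \phi(n,\lambda)\ge G(t)^2,\qquad n\phi(n,\lambda)\ge\sqrt{G(t)/G(t')}.$$

### 5.1 Proof of Proposition 5.1

**Condition (E) implies explosion.** Put $s_i=2\theta(n_i,\lambda_i/8)$ and $p_i=\mathbb P(B_{n_i}\le s_i)$. By Lemma 4.3(a,b), we have $\sum s_i<\infty$ and $p_i\ge2\phi(n_i,\lambda_i)$ for all large $i$. Hence
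$$M_m:=\prod_{i=1}^m n_{i-1}p_i\ge c2^m .$$

Consider the tree of labels $a_1\dots a_{i-1}$, $i\ge1$, with $a_l\le n_l$ for all $l$. Call such a label *open* if it has its $n_i$-th child by age $s_i$. These events are independent and have probability $p_i$.

Let $Z_m$ count the labels of length $m-1$ that are open together with all their ancestors. Then $\mathbb EZ_m=M_m$. Sorting pairs of labels by the length $i-1$ of their last common ancestor gives
$$\mathbb EZ_m^2\le M_m^2\sum_{i=1}^m M_i^{-1}\le CM_m^2 .$$
Thus $\mathbb P(Z_m>0)\ge1/C$ for all $m$. By König's lemma there is an open ray with positive probability. All its nodes are born by time $\sum s_i$, so the process explodes.

**Explosion implies (E).** If $\mu_0<\infty$, choose $\lambda_i$ with $\theta(\infty,\lambda_i)\le2^{-i}$. Then choose $n_i\ge1/\phi(\infty,\lambda_{i+1})$ for $i\ge1$. These sequences satisfy (E).

If $\mu_0=\infty$, apply Lemma 5.2 repeatedly, starting from $t_1$ and setting $t_{r+1}=t_r'$. This gives a pair $(n,\lambda)$ for each $r\ge1$. Form the sequence $(n_i,\lambda_i)$ by listing each pair four times. Then $\sum\theta(n_i,\lambda_i)\le4C_1t_1$, and every $n_i\phi(n_i,\lambda_i)$ is at least $1$. If the $m$-th entry is a copy of the $r$-th pair, then
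$$\prod_{i=1}^m n_{i-1}\phi(n_i,\lambda_i)=\phi(n_m,\lambda_m)\prod_{i=1}^{m-1}n_i\phi(n_i,\lambda_i)\ge G(t_r)^2\prod_{q<r}\frac{G(t_q)^2}{G(t_{q+1})^2}=G(t_1)^2>0 .$$
So (E) holds. ∎

### 5.2 Proof of Lemma 5.2

Let $K=32C_0$ and $t_1=1/(22(K+1))$, and fix $t\le t_1$. Put $\delta=G(t)^2$, and for $j\ge0$ put
$$s_j=4^{-j}t,\qquad Q_j=Q(22s_j,\delta),\qquad \gamma_j=G(t-s_{j+1})/G(t)\in(0,1].$$

By Lemma 4.3(b), any pair counted in $Q_j$ has $\lambda\ge1$, and so $\phi(n,1)\ge\delta$. This bounds $n$, because $\mu_0=\infty$. Hence $Q_j<\infty$. Replacing $\lambda$ by $\lambda/4$ in the same lemma shows that
$$Q_j\ge2Q_{j+1}.\tag{5.1}$$

We first discard births that are too unlikely. Let $N_j$ be the largest $n\ge0$ with $\mathbb P(B_n\le s_j)\ge\delta$. It is finite because $B_n\to\infty$. Since $\mathbb P(X_0\le s)\le s$,
$$\mathbb P\big(B_{N_j+1}\le s_j\text{ for some }j\big)\le\sum_j\min\{\delta,s_j\}\le\sum_j\sqrt{\delta s_j}=2\sqrt t\,G(t)\le\tfrac12G(t).$$

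Suppose that $\mathcal S<t$ and the event above does not occur. By (4.1), there are $j$ and $n\le N_j$ with $s_{j+1}<B_n\le s_j$ and $\mathcal S_n<t-s_{j+1}$. Independence and Lemma 4.3(c) give
$$\tfrac12G(t)\le\sum_j\sum_{n=1}^{N_j}\mathbb P(B_n\le s_j)\,G(t-s_{j+1})\le C_0\,G(t)\sum_jQ_j\gamma_j .\tag{5.2}$$

Let $b=\sup_jQ_j\sqrt{\gamma_j}$. By (5.1), the terms $Q_j\gamma_j$ with $Q_j\le b$ sum to at most $2b$. Each remaining term is at most $b^2/Q_j$, so these also sum to at most $2b$. Hence (5.2) gives $b\ge1/(8C_0)$.

There are therefore $j$ and $(n,\lambda)$ with
$$\theta(n,\lambda)\le22s_j,\qquad \phi(n,\lambda)\ge\delta,\qquad n\phi(n,\lambda)\sqrt{\gamma_j}\ge\frac1{16C_0}.$$
Replace $\lambda$ by $\lambda/K$. By Lemma 4.3(b), this multiplies $\phi$ by at least $16C_0$ and leaves $\theta\le88Ks_{j+1}$. The lemma follows with $t'=t-s_{j+1}$ and $C_1=88K$. ∎

## 6 When there is a hub

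**Proposition 6.1.** *Suppose that the process explodes. If (H) holds, then $T_\infty$ almost surely has a hub. Otherwise it almost surely has none.*

There is no hub when $\mu_0=\infty$, so in this section we assume $\mu_0<\infty$. We need two lemmas.

**Lemma 6.2.** *If (H) holds, then $\sum_nF(R_n)<\infty$ almost surely. If (H) fails, then almost surely $\mathcal P(n)<R_n$ for infinitely many $n$, and $\sum_nF(R_n)=\infty$.*

**Lemma 6.3.** *If (H) holds, then $\sum_nG(R_n)<\infty$ almost surely, and there is $c>0$ such that*
$$\mathbb P(\mathcal S=\mathcal P<t)\ge c\,G(t)\qquad\text{for all }t\in(0,\infty].$$

*Proof of Proposition 6.1.* If (H) fails, Lemma 6.2 and (4.1) give $\mathcal S<\mathcal P$ almost surely. The same then holds at every node, so there is no hub.

Assume (H), and fix a label $a$. Let $B(a)+U_a$ be the explosion time of the process with the descendants of $a$ deleted. Then $\mathcal S=B(a)+\min\{U_a,\mathcal S_a\}$, and $U_a$ is independent of $(\mathcal S_a,\mathcal P(a))$. So $a$ is on the spine exactly when $\mathcal S_a\le U_a$. It is a hub exactly when $\mathcal S_a=\mathcal P(a)\le U_a$.

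Conditioning on $U_a$ and applying Lemma 6.3 gives
$$\mathbb P(a\text{ is a hub})\ge c\,\mathbb P(a\text{ is on the spine}).$$
Now sum over $a$. There is at most one hub, so the expected size of the spine is at most $1/c$. The spine is therefore finite almost surely, and it ends at a hub. ∎

### 6.1 Proof of Lemma 6.2

Each $I_i$ is finite, and $I_i$ is empty when $i$ is very negative. Put $Y_i=\sum_{n\in I_i}F(R_n)$. Under (H) we have $\sum_i\min\{1,Y_i\}<\infty$ almost surely, and hence $\sum_i Y_i<\infty$.

Suppose that (H) fails. Let $O_i$ be the event that $\mathcal P(n)<R_n$ for some $n\in I_i$. Given the root's clocks, the events $\{\mathcal P(n)<R_n\}$ are independent with probabilities $F(R_n)$. So
$$\mathbb P(O_i)\ge\mathbb E\big[1-e^{-Y_i}\big]\ge\tfrac12\mathbb E\min\{1,Y_i\},$$
and $\sum\mathbb P(O_i)=\infty$. We claim that
$$\operatorname{Cov}(1_{O_i},1_{O_l})\le C\,2^{-|i-l|}\sqrt{\mathbb P(O_i)\mathbb P(O_l)}.\tag{6.1}$$

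For $|i-l|\le1$ this is the Cauchy–Schwarz inequality. Let $l\ge i+2$, with $I_i$ and $I_l$ nonempty. Put $u=\max I_i$ and $m=\min I_l$, and define
$$V=\sum_{u\le j<m}X_j,\qquad \Theta=\min_{n\in I_i}\Big(\mathcal P(n)-\sum_{n\le j<u}X_j\Big).$$
Then $O_i=\{V+R_m>\Theta\}$, and $\Theta$, $V$ and $(R_m,1_{O_l})$ are independent. The variance of $V$ is $s^2=\sigma_u^2-\sigma_m^2\ge3\cdot4^{-i-2}$.

Let $g(x)=\mathbb P(V+x>\Theta)$. The covariance in (6.1) equals $\operatorname{Cov}(g(R_m),1_{O_l})$. If $\rho$ is the density of $V$, Lemma 4.4 gives
$$g'(x)^2\le\mathbb E\big[\rho(\Theta-x)^2\big]\le4g(x)/s^2 .$$
By (2.1),
$$\operatorname{Var}g(R_m)\le16\,\sigma_m^2s^{-2}\,\mathbb P(O_i)\le C4^{i-l}\,\mathbb P(O_i).$$
The Cauchy–Schwarz inequality now gives (6.1).

By (6.1), the variance of $\sum_{i\le M}1_{O_i}$ is at most a constant times its mean. Chebyshev's inequality shows that almost surely infinitely many $O_i$ occur. The Borel–Cantelli lemma, applied conditionally on the root's clocks, then forces $\sum F(R_n)=\infty$. ∎

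### 6.2 Proof of Lemma 6.3

**A monotone ratio.** Let $F_n$ be the distribution function of $R_n$, which is continuous and positive on $(0,\infty)$. Let $r_n>0$ be its median, so that $r_n\to0$. By Lemmas 6.2 and 2.1, $\sum F(r_n)<\infty$. For $n\ge1$ and $x>0$ put
$$h_n(x)=\frac{F(x)}{F_n(x)}=\mathbb E\Big[\frac{F_n(x-B_n)}{F_n(x)}\Big].$$
By log-concavity of $F_n$, the function $h_n$ is nondecreasing. Also $h_n(r_n)=2F(r_n)$, and $h_n(x)\le\mathbb P(B_n\le x)$. By dominated convergence,
$$\eta(t):=\sum_{n\ge1}h_n(\min\{t,r_n\})\longrightarrow0\qquad(t\downarrow0).$$

**A stopping time.** Fix $t>0$. Let $\nu$ be the least $n\ge0$ with $t-B_n>r_n$, and let $\nu=\infty$ if there is none. The event $\{\nu=n\}$ is independent of $R_n$. Together with $R_n\le r_n$, it implies $\mathcal P<t$. Conversely, $\mathcal P<t$ implies $\nu<\infty$, because $r_n\to0$. Thus
$$\{\mathcal P<t\}\subseteq\{\nu<\infty\},\qquad \mathbb P(\nu<\infty)\le2F(t).\tag{6.2}$$

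For $1\le n<\nu$ we have $t-B_n\le\min\{t,r_n\}$. Therefore $F(t-B_n)\le h_n(\min\{t,r_n\})F_n(t-B_n)$. Since $\mathbb EF_n(t-B_n)=F(t)$, we obtain
$$\mathbb E\sum_{1\le n<\nu}F(t-B_n)\le\eta(t)F(t).\tag{6.3}$$

**Comparing $G$ with $F$.** Choose $t_0>0$ with $\eta(t_0)\le1/2$. Let $G_d(t)$ be the probability that $B(a)+\mathcal P(a)<t$ for some $a$ with $|a|\le d$. Then $G_0=F$, and $G_d\uparrow G$ by Lemma 4.1(4).

Suppose that $G_d\le4F$ on $[0,t_0]$. For $t\le t_0$, we split according to whether $\nu$ is finite. By (6.2) and (6.3),
$$G_{d+1}(t)\le\mathbb P(\nu<\infty)+\mathbb E\sum_{1\le n<\nu}G_d(t-B_n)\le2F(t)+4\eta(t)F(t)\le4F(t).$$
By induction, $G\le4F$ on $[0,t_0]$. Since $R_n\to0$, Lemma 6.2 gives $\sum G(R_n)<\infty$ almost surely.

**Early explosions come from the root.** By the conditional Borel–Cantelli argument used above,
$$\delta_m:=\mathbb P(\mathcal S_n<R_n\text{ for some }n\ge m)\longrightarrow0 .$$
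The event in this definition is independent of $\{\nu=m\}$. Also $\nu\ge m(t):=\min\{m:r_m<t\}$, and $m(t)\to\infty$ as $t\downarrow0$.

If $\mathcal S<\min\{t,\mathcal P\}$, then some $n$ satisfies both $\mathcal S_n<t-B_n$ and $\mathcal S_n<R_n$. We use the first inequality when $n<\nu$ and the second when $n\ge\nu$. For small $t$ this gives
$$\mathbb P(\mathcal S<\min\{t,\mathcal P\})\le\mathbb E\sum_{1\le n<\nu}G(t-B_n)+\sum_m\mathbb P(\nu=m)\,\delta_m\le\big(4\eta(t)+2\delta_{m(t)}\big)F(t).$$

Since $F\le G$, there is $t_*>0$ such that $\mathbb P(\mathcal S=\mathcal P<t)\ge G(t)/2$ for all $t\le t_*$. For larger $t$, this probability is at least $G(t_*)/2$. So we may take $c=G(t_*)/2$. ∎

## 7 The structure of the infinite tree

Three more lemmas identify the isomorphism types. The first two follow the plan of the corresponding lemmas in [OS]; see also the subtree criteria in [IL].

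**Lemma 7.1.** *Assume $\mu_0<\infty$. Almost surely the following hold for every label $a$.*

1. *Each finite tree with at most $k_f$ nodes is isomorphic to $\mathcal W_{an}(R_n(a))$ for infinitely many $n$.*
2. *If $k_f<\infty$, then $\sum_nR_n(a)^{k_f}<\infty$, and $|\mathcal W_{an}(R_n(a))|\le k_f$ for all large $n$.*

**Lemma 7.2.** *Assume (H). For every finite tree $T$ and every $v\in T$, we have $T_\infty\cong\mathrm{Glue}(T,v,k_f)$ with positive probability.*

**Lemma 7.3.** *If the process explodes and (H) fails, then no isomorphism type of $T_\infty$ has positive probability.*

*Proof of Theorem 1.1.* Condition (H) includes $\mu_0<\infty$, so it implies explosion and hence (E). If (E) fails, then $\mathcal S=\infty$ by Proposition 5.1, and $T_\infty=\mathbb N^*$. This is (a). Part (c) follows from Propositions 5.1 and 6.1 and Lemmas 4.1 and 7.3.

Under (H) there is a unique hub $v$, and $\mathcal S=B(v)+\mathcal P(v)$. The subtree of $T_\infty$ at $vn$ is therefore $\mathcal W_{vn}(R_n(v))$, and it is finite by Lemma 4.1. Delete those subtrees that have at most $k_f$ nodes. By Lemmas 4.1 and 7.1, what remains is a finite tree $T$, and $T_\infty\cong\mathrm{Glue}(T,v,k_f)$. Lemma 7.2 completes (b). ∎

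*Proof of Theorem 1.2.* Suppose that $\sum\mu_n^k<\infty$. By Minkowski's inequality, $\mathbb ER_n^k\le k!\,\mu_n^k$. By Lemma 4.2, $F(t)\le\mathbb P(B_k\le t)\le Ct^k$. So $\sum\mathbb EF(R_n)<\infty$, and (H) holds. Since $k_f\le k$, the claim follows from Theorem 1.1(b).

Suppose instead that $\sum\mu_n^k=\infty$. In cases (a) and (c), infinitely many nodes have degree at least $k$. In case (b) we have $k+1\le k_f$, so the tree consisting of a root with $k$ children is glued on infinitely often. ∎

### 7.1 Proof of Lemma 7.1

It suffices to treat the root. If $\sum\mu_n^\ell<\infty$, then $\sum R_n^\ell<\infty$ almost surely, since $\mathbb ER_n^\ell\le\ell!\,\mu_n^\ell$.

The Paley–Zygmund inequality gives $\mathbb P(R_n\ge\mu_n/2)\ge1/8$. So if $\sum\mu_n^\ell=\infty$, then Lemma 2.1 and Kolmogorov's zero–one law give $\sum R_n^\ell=\infty$ almost surely.

Given the root's clocks, the trees $\mathcal W_n(R_n)$ are independent. Both items now follow from Lemma 4.2 and the Borel–Cantelli lemmas. ∎

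### 7.2 Proof of Lemma 7.2

Label $T$ as in Section 2.2, and let $d=d_T(v)$. Condition on all clocks of $v$, and on $X(a,j)$ for $a\in T\setminus\{v\}$ and $j<d_T(a)$. These determine the birth times in $T$ and the time $\tau=B(v)+\mathcal P(v)$. The clock $X(v,d)$ is unbounded and independent of the birth times in $T$. So with positive probability all of $T$ is born before $\tau$.

Consider the following conditionally independent events.

- For each $a\in T\setminus\{v\}$: $X(a,d_T(a))>\tau$.
- For each $n>d$: $\mathcal S_{vn}>R_n(v)$ and $|\mathcal W_{vn}(R_n(v))|\le k_f$.

Each has positive conditional probability, since those of the second kind contain $\{X(vn,0)>R_n(v)\}$. The $n$-th event of the second kind fails with conditional probability at most $G(R_n(v))+CR_n(v)^{k_f}$, where the last term is omitted if $k_f=\infty$. These bounds are almost surely summable by Lemmas 6.3 and 7.1.

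Thus, with positive probability, $T$ is born before $\tau$ and all these events hold. In that case $\mathcal W(t)$ is finite for every $t<\tau$, so $\mathcal S=\tau$. By Lemma 7.1, $T_\infty\cong\mathrm{Glue}(T,v,k_f)$. ∎

### 7.3 Proof of Lemma 7.3

Here the spine is a ray $v_0,v_1,\dots$. A *side node* is a node of $T_\infty$ that is off the spine and whose parent is on it. Let $L_d$ be the number of side nodes at depth $d$ that are not leaves. The sequence $(L_d)$ is an isomorphism invariant, so it suffices to show that its law has no atoms.

**The sum $\sum L_d$ is infinite.** Call a step of the GN process a *promotion* if a leaf receives its first child. There are infinitely many promotions. The number $\ell$ of leaves never decreases, and it tends to infinity because the degrees are unbounded.

After a node $u$ is promoted, consider the next step that is a promotion or gives $u$ a second child. When $\ell\ge2$, this step promotes a leaf other than the child of $u$ with conditional probability
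$$\frac{(\ell-1)f(0)}{\ell f(0)+f(1)}\ge\frac{f(0)}{2f(0)+f(1)}.$$
By Lévy's extension of the Borel–Cantelli lemma, infinitely often two consecutively promoted nodes are not parent and child. So infinitely many promoted nodes lie off the spine. Side nodes have finite subtrees, and therefore $\sum L_d=\infty$.

**Conditioning on the spine.** Let $\mathcal G$ be generated by the spine and the clocks of its nodes. It determines $\mathcal S$, the side nodes, and the age $s_w=\mathcal S-B(w)$ of each side node $w$. Given $\mathcal G$, the processes $\mathcal W_w$ are independent, and each is distributed as $\mathcal W$ conditioned on not exploding by time $s_w$.

To see this, fix a finite set $D$ of labels, none an ancestor of another. Delete their descendants, and let $\mathcal S^D$ be the explosion time of the pruned process. The event that $D$ consists of side nodes is the intersection of an event for the pruned process with the events $\{\mathcal S_w>\mathcal S^D-B(w)\}$, $w\in D$. On it, the spine and its clocks are those of the pruned process. The assertion follows because the pruned process and the $\mathcal W_w$, $w\in D$, are independent.

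Thus, given $\mathcal G$, the $L_d$ are independent. Each is a sum of independent Bernoulli variables with parameters at most $1-e^{-f(0)(\mathcal S-B(v_{d-1}))}$, which is at most $1/2$ for large $d$. Their conditional means $\Pi_d$ satisfy $\sum\Pi_d=\infty$, since $\sum L_d=\infty$.

For large $d$, choose some of the Bernoulli variables in $L_d$ with total mean between $\min\{\Pi_d,1/2\}$ and $1$. Their sum is zero with probability at least $1/4$, and nonzero with probability at least $\min\{\Pi_d/2,1/4\}$. Adding the remaining variables cannot increase the largest atom. Hence
$$\max_x\mathbb P(L_d=x\mid\mathcal G)\le1-\min\{\Pi_d/2,\,1/4\}.$$
The product of these bounds over $d$ is zero. ∎

## 8 Monotone kernels and kernels of polynomial growth

This section proves Theorem 1.3.

### 8.1 The case $\mu_0<\infty$

If $f$ is nondecreasing, then $f(n)\ge(n+1)/\mu_0$. So under either hypothesis, $f(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$. It follows that $\sigma_n^2\le\mu_0n^{-\varepsilon}$ for large $n$.

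Let primes denote an independent copy of the root's clocks. For $u=\pm1/(2\sigma_n)$,
$$\mathbb Ee^{u(R_n-R_n')}=\prod_{j\ge n}\big(1-u^2/f(j)^2\big)^{-1}\le\tfrac43 .$$
Hence $\mathbb E|R_n-R_n'|^\ell\le C_\ell\,\sigma_n^\ell$ for each $\ell$. Fix an integer $\ell>2/\varepsilon$. For $n\ge\ell$, Lemma 4.2 gives
$$\mathbb EF(R_n)=\mathbb P(B_n'+R_n'\le R_n)\le\mathbb P\big(B_\ell'\le|R_n-R_n'|\big)\le C\sigma_n^\ell .$$
This is summable, so (H) holds.

### 8.2 The case $\mu_0=\infty$

The following lemma holds for every kernel.

**Lemma 8.1.** *If (E) holds, there is a set $J$ of nonnegative integers such that $\sum_{j\notin J}1/f(j)<\infty$ and $|J\cap[0,N]|=O(N^\eta\log N)$ for every $\eta>0$.*

*Proof.* Put $\Lambda_i=-\log\phi(n_i,\lambda_i)=\sum_{j<n_i}\log(1+\lambda_i/f(j))$. By (E),
$$\sum_{i=1}^m\Lambda_i\le C+\sum_{i=1}^{m-1}\log n_i\qquad(m\ge1).\tag{8.1}$$
Since $\theta(n_i,\lambda_i)\ge1/(f(0)+\lambda_i)$, we have $\lambda_i\to\infty$ and hence $\Lambda_i\to\infty$. So the $n_i$ are unbounded.

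Let $m(j)$ be the least $m\ge1$ with $n_m>j$, and put $J=\{j:\lambda_{m(j)}>f(j)\}$. Then
$$\sum_{j\notin J}\frac1{f(j)}\le\sum_j\frac2{f(j)+\lambda_{m(j)}}\le2\sum_i\theta(n_i,\lambda_i)<\infty .$$
Each $j\in J$ contributes at least $\log2$ to $\Lambda_{m(j)}$. It therefore suffices to bound $\Sigma=\sum_{i\le m(N)}\Lambda_i$.

Fix $\eta>0$, let $r=\lceil4/\eta\rceil$, and let $N$ be large. For $i<m(N)$ we have $n_i\le N$. If also $\lambda_i\ge N^\eta$, then $1+\lambda_i/f(j)\ge N^{\eta/2}$ for all $j<r$. Considering $n_i\ge r$ and $n_i<r$ separately, we get $\Lambda_i\ge2\log n_i$.

The number of $i$ with $\lambda_i<N^\eta$ is at most $(f(0)+N^\eta)\sum_i\theta(n_i,\lambda_i)=O(N^\eta)$. So (8.1) gives $\Sigma\le C+\Sigma/2+O(N^\eta\log N)$, as required. ∎

Suppose that (E) holds. If $f(n)\ge n^\varepsilon$ for large $n$, take $\eta<\varepsilon$ and sum over dyadic intervals. This gives $\sum_{j\in J}1/f(j)<\infty$, and so $\mu_0<\infty$.

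If $f$ is nondecreasing, note that for large $r$ at least half of $[2^r,2^{r+1})$ lies outside $J$. So $\sum_r2^r/f(2^{r+1})<\infty$, and again $\mu_0<\infty$.

Under either hypothesis, therefore, $\mu_0=\infty$ implies that (E) fails.

### 8.3 Sharpness

As in [GI1, I3], we alternate long stretches of large values with short stretches of small ones. Set $f(0)=1$ and $D_1=1$. At stage $i$, the values $f(j)$ for $j<D_i$ are already fixed. Choose a large integer $a_i$, with $a_i\ge2a_{i-1}$ if $i>1$. Put $N_i=a_i^{4D_i}$ and $D_{i+1}=N_i+K_i$, and define
$$f(j)=N_i^2\quad(D_i\le j<N_i),\qquad f(j)=a_i\quad(N_i\le j<D_{i+1}).$$

We use $K_i=1$ in the first example and $K_i=a_i$ in the second. For large $a_i$ we have $\varepsilon_j\le1/(8D_i)$ for all $j\ge N_i$, and $f(j)\ge j^{\varepsilon_j}$ throughout the stage. Below, $c_i>0$ depends only on the values fixed before stage $i$.

**An example with $\mu_0<\infty$.** Take $K_i=1$. Then $\mu_{D_i}\le4/a_i$, so $\mathbb P(R_{D_i}\le8/a_i)\ge1/2$. Hence, for large $a_i$,
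$$F(9/a_i)\ge\tfrac12\mathbb P(B_{D_i}\le1/a_i)\ge c_ia_i^{-D_i}\ge1/N_i .$$
The events $\{X_{N_i}\ge9/a_i\}$ are independent and have probability $e^{-9}$. So almost surely $N_iF(R_{N_i})\ge1$ infinitely often. The nonincreasing sequence $F(R_n)$ is then not summable, and (H) fails by Lemma 6.2. The process explodes because $\mu_0<\infty$, so we are in case (c).

**An example with $\mu_0=\infty$.** Take $K_i=a_i$. Each stage contributes at least $1$ to $\mu_0$, so (H) fails. To verify (E), list at stage $i$ the pair $(N_i,a_i^2)$ exactly $a_i$ times, and then $(N_{i+1},a_i^2)$ once. For large $a_i$,
$$N_i\,\phi(N_i,a_i^2)\ge c_ia_i^{2D_i}\ge2(1+a_i),\qquad \phi(N_{i+1},a_i^2)\ge e^{-1}(1+a_i)^{-a_i}\phi(N_i,a_i^2).$$

Apart from the very first entry, every entry of stage $i$ follows a pair with first coordinate $N_i$. So the first $a_i$ factors of the stage in the product of (E) are at least $1+a_i$, and the last is at least $(1+a_i)^{-a_i}$. All partial products are therefore at least $1/N_1$.

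Finally, $\theta(N_i,a_i^2)\le(D_i+1)/a_i^2$, and $\theta(N_{i+1},a_i^2)$ exceeds $\theta(N_i,a_i^2)$ by at most $2/a_i$. Stage $i$ thus contributes at most $(2D_i+4)/a_i$ to the sum in (E). This is at most $2^{-i}$ for large $a_i$. So (E) holds, and we are again in case (c). ∎

## 9 Conclusion

Theorem 1.1 determines the type of $T_\infty$ for every kernel, and lists all trees that it equals with positive probability. Both criteria depend on $f$ alone, but neither is a closed formula: (E) asks for a suitable sequence, and the terms of (H) are expectations. We do not know whether they can be simplified outside the class of Theorem 1.3.

We have not addressed quantitative questions, such as the tail of the height raised in [OS]. It would also be interesting to find an exact criterion for some node to have the largest degree from some time onward, since the natural candidate $\sum f(j)^{-2}<\infty$ is not sufficient [I3].

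## Appendix: proofs of the technical lemmas

*Proof of Lemma 4.2.* Given the jump chain, the first $\ell+1$ holding times of $\mathcal W$ are independent exponentials. Their rates lie in a compact subset of $(0,\infty)$ that depends only on $f$ and $\ell$. The event $|\mathcal W(t)|>\ell$ requires each of the first $\ell$ to be less than $t$, which gives the upper bound.

For the lower bound, $T_\ell\cong S$ with positive probability. Require in addition that each of the first $\ell$ holding times be less than $t/\ell$, and that the next one exceed $1$. ∎

*Proof of Lemma 4.3.* Write $u_j=\lambda/(f(j)+\lambda)$, so that $\sum_{j<n}u_j=\lambda\theta(n,\lambda)$.

(a) Abbreviate $\theta=\theta(n,\lambda)$. Tilting by $e^{-\lambda B_n}/\phi(n,\lambda)$ changes the rates to $f(j)+\lambda$, and hence the mean of $B_n$ to $\theta$. By Markov's inequality under the tilted law,
$$\mathbb P(B_n\le2\theta)\ge\mathbb E\big[e^{-\lambda B_n};\,B_n\le2\theta\big]\ge\phi(n,\lambda)/2 .$$
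For the other inequality, use $1+(e-1)u\ge e^u$ on $[0,1]$:
$$\mathbb P(B_n\le\theta/e)\le e^{\lambda\theta}\phi(n,e\lambda)=e^{\lambda\theta}\phi(n,\lambda)\prod_{j<n}\big(1+(e-1)u_j\big)^{-1}\le\phi(n,\lambda).$$

(b) The first claim holds term by term. Since $\theta(n,\lambda)\ge1/(1+\lambda)$, the additional hypothesis gives $\lambda\ge K$. Replacing $\lambda$ by $\lambda/K$ then multiplies the factor $j=0$ of $\phi$ by $(1+\lambda)/(1+\lambda/K)\ge K/2$, and increases the other factors.

(c) Put $\pi_i=\prod_{j<i}(1-u_j/2)$. Then
$$\phi(i,\lambda)=\pi_i\,\phi(i,\lambda/2)\le e^{-\lambda\theta(i,\lambda)/2}\phi(i,\lambda/2).\tag{A.1}$$
Summation by parts gives
$$\sum_{i=1}^m\phi(i,\lambda)=m\phi(m,\lambda)+\sum_{i=1}^{m-1}i\,\phi(i,\lambda)u_i .$$
Since $\pi_iu_i=2(\pi_i-\pi_{i+1})$, the equality in (A.1) makes the resulting bound telescope:
$$\sum_{i=1}^m\phi(i,\lambda)\le2\max_{1\le i\le m}i\,\phi(i,\lambda/2).\tag{A.2}$$

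Now let $\lambda_r=2^r/(8s)$ for $r\ge0$. As $\lambda_0\ge1$, we have $\theta(i,\lambda_0)\ge4s>es$ for every $i\ge1$. Let $r(i)$ be the largest $r$ with $\theta(i,\lambda_r)\ge es$. By (b), $\theta(i,\lambda_{r(i)})\le2es$.

Fix $r$ such that the group $\{i\le n:r(i)=r\}$ is nonempty, and let $m$ be its largest element. For $i$ in this group, (a) and (A.1) give
$$\mathbb P(B_i\le s)\le\phi(i,\lambda_r)\le e^{-e2^r/16}\,\phi(i,\lambda_r/2).$$
By (A.2), the group contributes at most $2e^{-e2^r/16}\max_{i\le m}i\,\phi(i,\lambda_r/4)$ to the sum in (c). For every $i\le m$,
$$\theta(i,\lambda_r/4)\le4\theta(m,\lambda_r)\le8es\le22s,\qquad \phi(i,\lambda_r/4)\ge\phi(m,\lambda_r)\ge\mathbb P(B_m\le s)\ge\delta .$$
So the maximum is at most $Q(22s,\delta)$. Summing over $r$ proves (c) with $C_0=2\sum_{r\ge0}e^{-e2^r/16}$. ∎

*Proof of Lemma 4.4.* Let the rates be $\beta_j$. If some rate $\beta$ is at most $2/s$, condition on the sum $V'$ of the other variables. This gives
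$$\rho(x)=\mathbb E\big[\beta e^{-\beta(x-V')};\,V'\le x\big]\le\beta\,\mathbb P(V>x),$$
which suffices.

Otherwise the numbers $w_j=4/(\beta_js)^2$ are less than $1$ and sum to $4$. Since $1+wy\ge(1+y)^w$ for $w\in[0,1]$ and $y\ge0$, the characteristic function of $V$ satisfies
$$|\hat\rho(u)|=\prod_j\big(1+u^2/\beta_j^2\big)^{-1/2}\le\big(1+u^2s^2/4\big)^{-2}.$$
By Fourier inversion, $|\rho'|\le\frac1{2\pi}\int|u|\,|\hat\rho(u)|\,du\le s^{-2}$. Hence
$$\mathbb P(V>x)\ge\int_0^{\rho(x)s^2}\big(\rho(x)-y/s^2\big)\,dy=\tfrac12\rho(x)^2s^2 .\qquad∎$$

## References

[ADGO] O. Amini, L. Devroye, S. Griffiths and N. Olver. On explosions in heavy-tailed branching random walks. *Annals of Probability* 41, 2013.

[AKMS] G. Alsmeyer, K. Kolesko, M. Meiners and J. Stonner. Explosion of Crump–Mode–Jagers processes with critical immediate offspring. arXiv:2503.05476.

[BA] A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286:509–512, 1999.

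[BL] S. Bobkov and M. Ledoux. Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution. *Probability Theory and Related Fields* 107:383–400, 1997.

[DEM] E. Drinea, M. Enachescu and M. Mitzenmacher. Variations on random graph models of the Web. Harvard Technical Report TR-06-01, 2001.

[GI1] O. Galganov and A. Ilienko. Explosion and non-explosion in pure birth Crump–Mode–Jagers branching processes. arXiv:2601.06850.

[GI2] O. Galganov and A. Ilienko. Evergreen leaves and universal lifetime laws in preferential-attachment trees. arXiv:2611.23430.

[I1] T. Iyer. On a sufficient condition for explosion in CMJ branching processes and applications to recursive trees. *Electronic Communications in Probability* 29, 2024.

[I2] T. Iyer. Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees. arXiv:2410.24170.

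[I3] T. Iyer. A counter-example to persistence in generalised preferential attachment trees. arXiv:2604.15007.

[IL] T. Iyer and B. Lodewijks. On the structure of genealogical trees associated with explosive Crump–Mode–Jagers branching processes. arXiv:2311.14664.

[Ko] J. Komjáthy. Explosive Crump–Mode–Jagers branching processes. arXiv:1602.01657.

[KR] P. L. Krapivsky and S. Redner. Organization of growing random networks. *Physical Review E* 63:066123, 2001.

[Lo] B. Lodewijks. A star is born: Explosive Crump–Mode–Jagers branching processes. arXiv:2411.18749.

[Ly] R. Lyons. Random walks, capacity and percolation on trees. *Annals of Probability* 20:2043–2088, 1992.

[OS] R. Oliveira and J. Spencer. Connectivity transitions in networks with super-linear preferential attachment. *Internet Mathematics* 2(2):121–163, 2005.

[Pr] A. Prékopa. On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum (Szeged)* 34:335–343, 1973.
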